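# MUON CONTENT OF PHOTON SHOWERS FOR ARBITRARY PHOTOPRODUCTION CROSS SECTIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine how the photon-air cross section controls the number of muons in a photon-initiated shower, without adopting a model for that cross section. We use standard cascade theory and a hadronic muon yield that grows as $E^\beta$. Let $r$ be the ratio of the photonuclear and pair production cross sections. We prove that the muon number is a compound Poisson variable up to an error of order $r^{1-\epsilon}$, and that for small $r$ it follows a totally skewed stable law of index $1/\beta$. We obtain an explicit bound on the fraction of muon-rich showers, its exact leading term, and the optimal upper bound on the mean muon number. At 1 PeV and for $\beta=0.9$, interactions beyond the HERA range cannot supply more than 42% of the hadronic muon number unless the cross section exceeds 105 mb, whatever its energy dependence.

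## 1. Introduction

The hadronic component of the photon links photoproduction at accelerators to the muon content of air showers. Durand, Honjo, Gandhi, Pi and Sarcevic$^1$ described the first HERA cross sections$^2$ with an eikonalized QCD minijet model and extrapolated it to cosmic ray energies. They found about twice the conventional cross section, and concluded that this could not explain the muon-rich showers then reported from point sources$^3$. Their conclusion concerns one model and is drawn from the size of its cross section. Later extrapolations use logarithmic fits, unitarized dipole amplitudes or soft gluon resummation, and they differ from one another$^4$.

The effect on showers has been studied for chosen extrapolations. Early calculations showed that photon showers are muon-poor$^5$. Gaisser et al.$^6$ found that few of them look hadronic even with a generously enhanced cross section. More recent work uses full simulations$^7$ or a heuristic description of the photonuclear muons$^8$. The question has become an experimental one, since LHAASO records photons up to PeV energies and the tail of their muon distribution probes photoproduction beyond HERA$^9$. The latest simulations find that energetic muons in these showers come in bunches from single rare photonuclear interactions$^{10}$.

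Here we treat all cross sections at once. We derive the distribution of the muon number, and we replace the conclusion of Ref. 1 by bounds that need only a ceiling on the cross section. To our knowledge neither has been obtained before. The cascade functions and the leading photon spectrum are classical$^{11}$. The Mellin and martingale methods are standard in the theory of random fragmentation$^{12}$.

## 2. Photonuclear Interactions in an Electromagnetic Cascade

We work in Approximation A of Rossi and Greisen$^{11}$, that is, with complete screening and no ionization loss. Per radiation length, a photon makes a pair with energy fractions $u$ and $1-u$ at the rate $[1-\frac43u(1-u)]\,du$. The total rate $7/9$ corresponds to $\sigma_{\rm pair}\simeq510$ mb in air. An electron radiates a fraction $v$ of its energy at the rate $(\frac43-\frac43v+v^2)\,dv/v$. We neglect electronuclear reactions and the Landau-Pomeranchuk-Migdal effect.

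To this we add photonuclear absorption. For a photon of energy $k$ let

$$r(k)=\sigma^{\gamma\text{-air}}(k)/\sigma_{\rm pair},\qquad p(k)=r(k)/[1+r(k)].$$

The function $r$ is arbitrary, except that we set it to zero below a fixed threshold $k_0$. Its supremum up to the primary energy $E$ is $\bar r$, and $\bar p=\bar r/(1+\bar r)$.

With probability $p(k)$ the photon is absorbed. It then yields a random number $Y(k)$ of muons, independently of the rest of the shower. This number includes all descendants of the interaction. We assume that for $k\ge k_0$

$$\langle Y(k)\rangle\le y(k)=(k/k_a)^\beta,\qquad \langle Y(Y-1)\rangle\le c\,y(k)^2,\qquad \tfrac12<\beta<1 .\tag{1}$$

Thus $y$ is the usual power law for hadronic showers$^{13}$, for which $\beta\simeq0.9$. Equation (1) implies $\langle Y^2\rangle\le c'y^2$ with $c'=c+1/y(k_0)$. We take the law of $Y$ to be independent of depth. Our upper bounds also hold for counts at ground level, provided $Y$ stochastically dominates the yield at every depth.

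A photon that is not absorbed makes a pair, which radiates photons of energies $kx_1,kx_2,\dots$ with $\sum_ix_i=1$. The law of the $x_i$ does not depend on $k$. Their moments are

$$m(s)\equiv\Big\langle\sum_ix_i^s\Big\rangle=\frac{9}{7}\,\frac{B(s)C(s)}{A(s)},\tag{2}$$

where

$$A=\sum_{j\ge1}\frac{a_j\,s}{j(j+s)},\qquad B=\frac2{s+1}-\frac{8}{3(s+2)(s+3)},\qquad C=\frac4{3s(s+1)}+\frac1{s+2},$$

with $a_1=1$, $a_2=\frac13$ and $a_j=\frac43$ for $j\ge3$. Indeed, the pair carries the moment $\frac97B$. The moment of each electron decays with depth at the rate $A$ and feeds that of the photons at the rate $C$. The function $m$ decreases for $s>0$, and $m(1)=1$. We shall need $m(0.8)=1.6533$, $m(0.9)=1.2679$ and $m(1.8)=0.2678$.

Define

$$Th(k)=\Big\langle\sum_ih(kx_i)\Big\rangle,\qquad G=\sum_{j\ge0}T^j .\tag{3}$$

Then $Gh(E)$ is the mean of the sum of $h$ over all photons of a purely electromagnetic cascade, including the primary. For $s>1$ we have $Gk^s=k^s/[1-m(s)]$.

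A bounded function that vanishes below $k_0$ is $O(k^2)$, so $T^j$ sends it to zero as $j\to\infty$. Among such functions, $L=Gh$ is therefore the only solution of $L-TL=h$, and $e\le h+Te$ implies $e\le Gh$.

We need two properties of the cascade. The first is a uniform error bound for its photon spectrum. For constant $r\ge0$, let $g_r(x)\,dx$ be the mean number of secondary photons with energy fraction in $dx$. Then for all $0<x<1$

$$g_r(x)=\frac{x^{-1-s_r}}{\lambda_r}+\frac{\rho_r(x)}{x},\qquad|\rho_r(x)|\le\frac23,\tag{4}$$

where $m(s_r)=1+r$ and $\lambda_r=-m'(s_r)/m(s_r)$. For $r=0$ we drop the subscript. In that case $s_0=1$ and

$$\lambda=\frac{2\pi^2}{9}+\frac5{84}=2.2528,$$

so the first term of Eq. (4) reproduces the classical track length $0.57\,E\,dk/k^2$.

To prove Eq. (4), put $F=1/m$. Summing over generations gives $\int_0^1x^sg_r\,dx=1/[(1+r)F(s)-1]$ for ${\rm Re}\,s>1$. From Eq. (2),

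$$F(s)=\frac72\,s^2R(s)\sum_j\frac{a_j}{j(j+s)},\qquad R(s)=\frac{(s+1)^2(s+2)^2(s+3)}{(3s^2+11s+14)(3s^2+7s+8)},\tag{5}$$

which is analytic for ${\rm Re}\,s\ge0$. For $s=i\tau$ and $z=\tau^2$ one has $R=(P_1+i\tau P_2)/P_0$, with

$$\begin{aligned}P_0&=81z^4+342z^3+2377z^2+2564z+12544,\\P_1&=27z^4+114z^3+483z^2+12z+1344,\\P_2&=9z^4+64z^3+477z^2+942z+2248 .\end{aligned}$$

The inequality $10P_2\ge P_0$ holds coefficient by coefficient. Also

$$10P_1-P_0=189z^4+798z^3+(2453z^2-2444z+896)>0,$$

because the quadratic has negative discriminant. It follows that

$${\rm Re}\,\frac{R(i\tau)}{j+i\tau}=\frac{jP_1+zP_2}{(j^2+z)P_0}\ge\frac{j+z}{10(j^2+z)}\ge\frac1{10j}.$$

Since $\sum_ja_j/j^2>1.609$, we obtain

$${\rm Re}\,F(i\tau)\le-\tfrac9{16}\,\tau^2 .\tag{6}$$

At large $|s|$ in the right half-plane, $F\sim\frac{14}{27}s^2\ln s$. Follow $(1+r)F-1$ around a large half-disc. Its argument increases by $2\pi+o(1)$ along the arc. Along the imaginary axis its real part is negative by Eq. (6), so there the argument changes by $o(1)$. Hence $s_r$ is its only zero in the right half-plane.

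We now move the Mellin inversion contour to the imaginary axis. The pole at $s_r$ gives the first term of Eq. (4), and the remainder obeys

$$|\rho_r|\le\frac1{2\pi}\int_{-\infty}^\infty\frac{d\tau}{1+\frac9{16}\tau^2}=\frac23 .$$

The second property is that energy conservation limits the fluctuations of the cascade. Let $h$ be a complex function which vanishes below $k_0$ and satisfies $|h(k)|\le k^\theta$, with $\frac12<\theta<1$. Then $L=Gh$ satisfies

$${\rm Var}\sum_iL(kx_i)\le K_\theta\,k^{2\theta},\qquad K_\theta=(a+b)^2m(2\theta-1)-2a(a+b)\,m(\theta)+a^2,\tag{7}$$

where $a=1/[\lambda(1-\theta)]$ and $b=1+2/(3\theta)$. In particular $K_{0.9}<13.3$.

To see this, use Eq. (4) to write $L(k)=k\Lambda(k)+\eta(k)$, where

$$\Lambda(k)=\frac1\lambda\int_0^kh(k')\,\frac{dk'}{k'^2},\qquad|\eta(k)|\le b\,k^\theta .$$

Because $\sum_i x_i=1$,

$$\sum_iL(kx_i)-k\Lambda(k)=\sum_ix_i\Big[k\Lambda(kx_i)-k\Lambda(k)+\frac{\eta(kx_i)}{x_i}\Big].$$

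The bracket is at most $k^\theta[(a+b)x_i^{\theta-1}-a]$ in modulus. The Cauchy-Schwarz inequality with weights $x_i$ gives Eq. (7).

Now sum $h$ over the generations before the $J$th, and add the sum of $L$ over the $J$th. This is a martingale in $J$, to which each photon contributes the centred increment $\sum_iL(kx_i)-TL(k)$. The increments are orthogonal, so in the purely electromagnetic cascade

$${\rm Var}\sum_{\rm photons}h(k)\le\frac{K_\theta\,E^{2\theta}}{1-m(2\theta)} .\tag{8}$$

## 3. The Muon Number Distribution

Let $N(k)$ be the number of muons in the shower of a photon of energy $k$, and let $n(k)$ be its mean. We write $N=N(E)$. Conditioning on the first interaction gives $n=p\langle Y\rangle+(1-p)Tn$, or

$$n-Tn=r\,\langle\Delta\rangle,\qquad\Delta(k)=Y(k)-n(k).\tag{9}$$

Here $\Delta$ is the excess of the hadronic yield over the mean yield of the photon shower that it replaces.

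A useful upper bound comes from marking each photon of the purely electromagnetic cascade with probability $p(k)$ and giving each marked photon a yield $Y(k)$. Let $N^*$ be the total yield. The real shower is obtained by discarding the descendants of marked photons, so $N\le N^*$. Hence, for $k\le E$,

$$n(k)\le\langle N^*(k)\rangle\le\ell\,y(k),\qquad\ell=\bar p\,\Big[1+\int_{k_0/E}^1x^\beta g(x)\,dx\Big].\tag{10}$$

For $E=1$ PeV, $k_0=1$ GeV and $\beta=0.9$ the bracket equals $13.9$, as follows from Eq. (17) below. A ceiling of 3 mb then gives $\ell\simeq0.08$.

Our main result concerns the characteristic function. Define

$$\chi(k)=\langle e^{it\Delta(k)}\rangle,\qquad\Phi=G\,[\,r(\chi-1)\,].\tag{11}$$

Then $e^{\Phi(E)}$ is the characteristic function of a compound Poisson sum. Its points are distributed as $r(k)$ times the mean photon spectrum of the electromagnetic cascade, and each point contributes an independent $\Delta(k)$. By Eq. (9) its mean is exactly $n(E)$.

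For every cross section with $\ell\le1$, every $\theta$ with $\frac12<\theta\le\beta$, and all real $t$, we have

$$\big|\langle e^{itN}\rangle-e^{\Phi(E)}\big|\le{\rm const}\cdot\bar r^{\,2}\,\big[\,|t|\,y(E)\big]^{2\theta/\beta}.\tag{12}$$

The constant depends only on $\beta$, $\theta$ and $c'$. We shall see that the distribution has a width of order $y(rE)$. For $|t|\lesssim1/y(\bar rE)$ the right side is $O(\bar r^{\,2-2\theta})$, which is $O(\bar r^{\,1-\epsilon})$ for any $\epsilon>0$.

To prove Eq. (12), define $q$ by $q^\beta=|t|\,y(k)$, so that $q$ is proportional to $k$. Since $n\le y$, we have $\langle|\Delta|\rangle\le2y$ and $\langle\Delta^2\rangle\le(c'+1)y^2$. Therefore

$$|\chi-1|\le2\min(1,q^\beta)\le2q^\theta,$$

$$|\chi-1-it\langle\Delta\rangle|\le{\rm const}\cdot\min(q^\beta,q^{2\beta})\le{\rm const}\cdot q^{2\theta}.$$

By Eq. (9), $\Phi-itn=G[r(\chi-1-it\langle\Delta\rangle)]$. As $2\theta>1$, the second estimate gives

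$$|\Phi-itn|\le{\rm const}\cdot\bar r\,q^{2\theta}.$$

Next put $Z=\sum_i\Phi(kx_i)-\Phi(k)$. Its mean is $-r(\chi-1)$, and the first estimate together with Eq. (7) gives

$$\langle|Z|^2\rangle\le4(K_\theta+1)\,\bar r^{\,2}q^{2\theta}.$$

The exact characteristic function $\varphi(k)=\langle e^{itN(k)}\rangle$ satisfies

$$\varphi(k)=p\,e^{itn}\chi+(1-p)\Big\langle\prod_i\varphi(kx_i)\Big\rangle .\tag{13}$$

Insert $e^\Phi$ for $\varphi$, and let $\delta$ be the right side minus the left side. Since $(1-p)(1+\langle Z\rangle)=1-p\chi$,

$$\delta=p\,\chi\,(e^{itn}-e^\Phi)+(1-p)\,\big\langle e^\Phi(e^Z-1-Z)\big\rangle .$$

Both $\Phi$ and $\Phi+Z$ have nonpositive real part. The two terms are thus bounded by $p|\Phi-itn|$ and $\frac12\langle|Z|^2\rangle$, so $|\delta|\le{\rm const}\cdot\bar r^{\,2}q^{2\theta}$.

All factors in the product in Eq. (13) have modulus at most one, and only finitely many differ from one. The error $e=|\varphi-e^\Phi|$ consequently satisfies $e\le|\delta|+Te$. Hence $e\le G|\delta|$, which is Eq. (12).

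The distribution takes a universal form when photonuclear interactions are individually rare but numerous. Keep $\beta$, $c$, $k_0$ and $k_a$ fixed, and take the limit

$$\bar r\to0,\qquad\bar rE\to\infty,\qquad\ell\to0 .\tag{14}$$

This is the regime of PeV showers. Suppose that $Y(k)/y(k)$ converges in distribution to a variable $W$ as $k\to\infty$. Suppose also that the cross section varies slowly near the energy

$$k_*=r_*E/\lambda ,$$

in the sense that $\bar r/r_*$ is bounded and $r(xk_*)/r_*\to1$ for each $x>0$. About one photonuclear interaction per shower occurs above $k_*$. Let $N_0=G[r\langle\Delta\rangle\,1_{k<k_*}](E)$ and $\alpha=1/\beta$. Then, in distribution,

$$\frac{N-N_0}{y(k_*)}\to\xi,\qquad\ln\langle e^{it\xi}\rangle=-\Gamma(1-\alpha)\,\langle W^\alpha\rangle\,(-it)^\alpha+\frac{it\,\langle W\rangle}{1-\beta}.\tag{15}$$

This is a totally skewed stable law of index $\alpha$.

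For the proof, replace $t$ by $t/y(k_*)$. The error in Eq. (12) then tends to zero, and it remains to evaluate

$$G\Big[r\Big(\chi-1-\frac{it\langle\Delta\rangle}{y(k_*)}\,1_{k<k_*}\Big)\Big](E).$$

The primary photon contributes $O(\bar r)$. For the others put $k=xk_*$. By Eq. (4) the measure $r(k)\,g(k/E)\,dk/E$ tends to $dx/x^2$ and is bounded by a fixed multiple of it. The expression in parentheses is bounded by a multiple of $\min(1,x^{2\beta})$.

Since $n/y\le\ell\to0$, the variable $\Delta/y(k_*)$ tends to $Wx^\beta$. Its mean converges too, because its second moment is bounded. Dominated convergence gives the limit

$$\int_0^\infty\big\langle e^{itWx^\beta}-1-itWx^\beta\,1_{x<1}\big\rangle\,\frac{dx}{x^2},$$

and the substitution $w=Wx^\beta$ yields Eq. (15).

For $\beta\to1$ and $W=1$ this integral becomes that of Landau's distribution of ionization losses$^{14}$, which also arises from a $dk/k^2$ spectrum.

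Both $N_0$ and the width $y(k_*)$ are fixed by the cross section at and below $k_*$. For $E=1$ PeV and a cross section of 2 mb, $k_*\simeq1.7$ TeV, well below the HERA energy. The bulk of the distribution is therefore set by accelerator data, and the extrapolation governs its tail.

## 4. Cross Sections Beyond HERA and the "Muon Puzzle"

We now ask how large the cross section must be to make photon showers muon-rich. HERA reaches a laboratory energy $k_1\simeq20$ TeV. Interactions below $k_1$ contribute at most $G[p\langle Y\rangle1_{k<k_1}](E)$ to the mean, and this does not depend on the extrapolation. Simulations of 100 TeV showers, for example, give a total of about 6% of the proton muon number$^9$.

Let $n_>(E)$ be the mean number of muons from interactions above $k_1$. Let $r$ now denote a constant, with $p=r/(1+r)$, and put $x_1=k_1/E$. For every cross section with $r(k)\le r$ between $k_1$ and $E$,

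$$\frac{n_>(E)}{y(E)}\le f(r)\equiv p\,\Big[1+\int_{x_1}^1x^\beta g_r(x)\,dx\Big],\tag{16}$$

provided $f(r)\le1$. Equality holds for the constant cross section with $\langle Y\rangle=y$, so the bound is optimal. It uses Eq. (1) only above $k_1$.

The proof must allow for the fact that early absorption removes later photons. Let $\bar n(k)$ be the value of $n_>$ in the constant case. The ratio $\bar n(k)/y(k)$ is given by Eq. (16) with $E$ replaced by $k$, and so it increases with $k$. Hence $\bar n\le y$ for $k\le E$. For $k\ge k_1$ it follows that

$$\bar n-T\bar n=r\,(y-\bar n)\ge r(k)\,(y-\bar n),\qquad n_>-Tn_>\le r(k)\,(y-n_>).$$

The difference $d=n_>-\bar n$ vanishes below $k_1$ and obeys $[1+r(k)]\,d\le Td$. Its positive part satisfies $d_+\le Td_+$ and is therefore zero. This proves Eq. (16).

The bound can be evaluated in closed form. Continuing the Mellin transform of Eq. (4) analytically to $s=\beta$ gives

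$$\int_0^1x^{\beta-1}\rho_r\,dx=\frac{m(\beta)}{1+r-m(\beta)}-\frac1{\lambda_r(\beta-s_r)} .$$

The part of this integral below $x_1$ is controlled by $|\rho_r|\le\frac23$. Thus

$$1+\int_{x_1}^1x^\beta g_r\,dx=\frac{1+r}{1+r-m(\beta)}+\frac{x_1^{\beta-s_r}}{\lambda_r(s_r-\beta)}+\omega,\qquad|\omega|\le\frac{2x_1^\beta}{3\beta},\tag{17}$$

where the singularity at $s_r=\beta$ is removable. For $E=1$ PeV and $\beta=0.9$ this gives the following values. The remainder $\omega$ changes $f$ by less than $0.01$.

| Ceiling on $\sigma^{\gamma\text{-air}}$ | $r$ | $s_r$ | $\lambda_r$ | $f(r)$ |
|---|---|---|---|---|
| 49 mb | 0.0963 | 0.96 | 2.347 | 0.23 |
| 105 mb | 0.2067 | 0.92 | 2.449 | 0.41 |
| 333 mb | 0.6533 | 0.80 | 2.815 | 0.75 |

Since $g_r\le g$, we also have $f\le2.86\,p$. A ceiling of 3 mb, which is about twice the conventional value and of the size found in Ref. 1, gives $f\le0.017$.

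For comparison, consider a completely black nucleus. Gribov's formula$^{15}$ gives the estimate

$$\sigma\simeq2\pi R_A^2\,\frac{\alpha_{\rm em}}{3\pi}\,R_{e^+e^-}\ln\frac{2m_pE}{m_\rho^2}\simeq43\ {\rm mb}$$

for $R_A=4$ fm and $R_{e^+e^-}=11/3$. Even this cross section, switched on immediately above the HERA range, adds less than a quarter of the hadronic muon number.

A small mean does not by itself exclude muon-rich fluctuations. To bound these we return to a general function $r(k)$ and use $N\le N^*$. Conditioning on the electromagnetic cascade,

$${\rm Var}\,N^*\le G[p\langle Y^2\rangle](E)+{\rm Var}\sum_{\rm photons}p\langle Y\rangle .\tag{18}$$

Equations (1), (8) and (10) bound the right side by $Vy(E)^2$, where

$$V=\frac{\bar p\,(c+K_\beta\,\bar p)}{1-m(2\beta)}+\frac{\ell}{y(E)} .$$

The one-sided Chebyshev inequality then gives, for every cross section and every $\zeta>\ell$,

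$${\rm Prob}\,[N\ge\zeta\,y(E)]\le\frac{V}{V+(\zeta-\ell)^2}.\tag{19}$$

As an example take $E=1$ PeV, $k_0=1$ GeV, $\beta=0.9$, $y(E)=10^4$ and $c=1.2$, with a ceiling of 3 mb. Then fewer than 1.3% of photon showers reach the hadronic muon number.

The order $\bar r$ in Eq. (19) cannot be improved, and we can give the exact coefficient. Take the limit (14) with $Y/y\to W$ as before. Suppose that $\bar r/r(E)$ is bounded and that $r(xE)/r(E)\to1$ for each $0<x<1$. Then for every $\zeta>0$ which is not an atom of $W$,

$$\frac{{\rm Prob}\,[N>\zeta\,y(E)]}{r(E)}\to H(\zeta)\equiv{\rm Prob}\,[W>\zeta]+\int_0^1{\rm Prob}\,[Wx^\beta>\zeta]\,g(x)\,dx .\tag{20}$$

To prove this, fix small $\epsilon,\nu>0$ and call a photon hard if $k>\epsilon E$. The other photons contribute to $N^*$ a mean of at most $\ell\,y(E)=o(y(E))$. By Eqs. (4), (8) and (18), the variance of their contribution is at most ${\rm const}\cdot(\bar r\epsilon^{2\beta-1}+\bar r^2)\,y(E)^2$. The probability that it exceeds $\nu\,y(E)$ is therefore eventually at most

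$${\rm const}\cdot(\bar r\epsilon^{2\beta-1}+\bar r^2)/\nu^2 .$$

The number of hard photons has a law independent of $E$. It has a finite second moment, by Eq. (8) applied to $1_{k>\epsilon E}\le(k/\epsilon E)^\beta$. Two or more of them are thus marked with probability $O(\bar r^2)$. If exactly one is marked, it has no marked ancestor, and its yield counts in $N$.

Define $I(\zeta)=G\big[\,p\;{\rm Prob}[Y>\zeta y(E)]\;1_{k>\epsilon E}\big](E)$. We have shown that

$$I(\zeta)-O(\bar r^2)\le{\rm Prob}\,[N>\zeta y(E)]\le I(\zeta-\nu)+O(\bar r^2)+{\rm const}\cdot\bar r\,\epsilon^{2\beta-1}/\nu^2 .$$

Divide by $r(E)$ and take the limit (14). Then let $\epsilon\to0$, and finally $\nu\to0$. The integral converges at $x=0$ because ${\rm Prob}[Wx^\beta>\zeta]\le c'x^{2\beta}/\zeta^2$. This proves Eq. (20).

For small $\zeta$, Eq. (4) gives

$$H(\zeta)=\frac{\langle W^\alpha\rangle}{\lambda}\,\zeta^{-\alpha}+O\Big(\ln\frac1\zeta\Big),\tag{21}$$

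which matches the tail of the stable law (15). The fraction of muon-rich photon showers is thus proportional to the photonuclear cross section near the primary energy. The coefficient involves the hadronic model only through $\beta$ and $W$. This supplies an analytic relation for the measurement proposed in Ref. 9.

## 5. Conclusion

We have derived the muon number distribution of a photon shower for an arbitrary photonuclear cross section. It is compound Poisson with the error (12), and it tends to the stable law (15), with the tail given by Eq. (20). The bounds (16) and (19) extend the conclusion of Ref. 1 from one minijet calculation to every extrapolation below a given ceiling. For PeV photon showers to be as muon-rich as hadronic ones on average, the photonuclear cross section would have to be comparable to that of pair production.

These results are proved within the cascade model of Section 2 and under Eq. (1). They do not determine the cross section itself. We have not evaluated the constant in Eq. (12) or compared the distribution with simulations. An application of Eqs. (15) and (20) to a particular array must also include the dependence of the muon yield on depth.
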